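\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setlist{topsep=4pt,itemsep=2pt,parsep=0pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{claimproof}{\begin{proof}[Proof of the claim]}{\end{proof}}

\newcommand{\N}{\mathbb N}
\newcommand{\FF}{\mathbb F}
\newcommand{\Cc}{\mathscr C}
\newcommand{\Dd}{\mathscr D}
\newcommand{\Pp}{\mathcal P}
\newcommand{\Ll}{\mathcal L}
\newcommand{\rk}{\mathsf{rk}}
\newcommand{\pos}{\mathsf{pos}}
\newcommand{\hull}{\mathsf{hull}}
\newcommand{\WReach}{\mathsf{WReach}}
\newcommand{\FOp}{\mathsf{FO}^{\oplus}}
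\newcommand{\FOm}{\mathsf{FO{+}MOD}}
\newcommand{\up}[2]{{#1}^{\uparrow #2}}
\newcommand{\ext}[1]{\langle #1\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\phi}{\varphi}

\title{First-order transducibility among classes of bounded twin-width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We characterize first-order transductions of graphs of bounded twin-width without reference to logic. For a graph $G$ from such a class and an arbitrary graph $H$ on the same vertices, the following are equivalent, with all bounds uniform:
\begin{itemize}
\item $H$ is defined in a coloring of $G$ by a first-order formula with parity quantifiers;
\item $H$ has bounded rank across every \emph{thick cut} of bounded rank in $G$; and
\item for every bounded flip of $G$, there is a bounded flip of $H$ whose edges all join vertices that are close in the flip of $G$, where closeness does not depend on the size of the flip.
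\end{itemize}
The last condition is the usual consequence of Gaifman's locality theorem, so locality is the only obstruction to transducibility. The same holds for classes of bounded expansion, without parity. As corollaries, we obtain a combinatorial description of the graph classes transducible with parity from any class of ordered graphs, and we show that on classes of bounded twin-width, counting modulo any integer can be replaced by counting modulo~$2$.
\end{abstract}

\section{Introduction}

A \emph{transduction} builds a graph from a graph $G$ by coloring the vertices of $G$, defining new edges with a fixed first-order formula, and passing to an induced subgraph. A class $\Dd$ is \emph{transducible} from a class $\Cc$ if one transduction produces all of $\Dd$ from members of $\Cc$. This quasi-order organizes the model theory of graph classes; see the survey~\cite{Pil}. Its definition ranges over all formulas, which makes it hard to work with, and one would like a description that does not mention logic.

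For sparse graphs, such a description was found by Gajarsk\'y, G{\l}adkowski, Jedelsk\'y, Pilipczuk, and Toru\'nczyk~\cite{GGJPT}. Among classes of bounded expansion, transducibility with copying amounts to containment as congested shallow minors, after adding a universal vertex. Both the statement and the proof need the source and the target to be sparse.

For dense graphs, the standard tool is a necessary condition. A \emph{$k$-flip} of a graph is obtained by partitioning the vertices into at most $k$ parts and complementing the adjacency between some pairs of parts, not necessarily distinct. By Gaifman's locality theorem, if $H$ is defined in $G$, then every flip of $G$ can be matched by a flip of $H$ that keeps distant vertices apart. This is why flip-width~\cite{Tor} and flip-breakability~\cite{DMT} are preserved by transductions. We show that on classes of bounded twin-width this condition is also sufficient, once formulas may count modulo $2$.

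The closest earlier result concerns monadic second-order logic. Boja\'nczyk and Ohlmann~\cite{BO} proved that on inputs of bounded treewidth, a transformation is definable in $\mathsf{CMSO}$ exactly when it maps cuts of bounded rank to cuts of bounded rank. Definable decompositions for bounded cliquewidth are the subject of recent work of Siebertz~\cite{Sie}. We follow the viewpoint of~\cite{BO}, with a notion of cut adapted to first-order logic.

\paragraph*{Our results.} For a binary relation $H$, let $\rk_H(A,B)$ be the rank over $\FF_2$ of its matrix on $A\times B$.

\begin{definition}
A \emph{thick cut} of \emph{thickness} $r$ in a graph $G$ is a chain $A_0\subseteq A_1\subseteq\dots\subseteq A_r\subseteq V(G)$. Its \emph{rank} is $\max_{1\le i\le r}\rk_G(A_{i-1},V(G)-A_i)$. A binary relation $H$ on $V(G)$ is \emph{$(r,f)$-controlled} by $G$, where $f\colon\N\to\N$, if
\[\rk_H(A_0,V(G)-A_r)\le f(k)\]
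for every $k$ and every thick cut of thickness $r$ and rank at most $k$.
\end{definition}

The condition of~\cite{BO} considers only chains with $A_0=\dots=A_r$. We write $\FOm$ for first-order logic with quantifiers that count modulo fixed integers, and $\FOp$ for its fragment that counts only modulo~$2$.

\begin{theorem}\label{thm:main}
Consider a family of pairs $(G,H)$, where $H$ is a binary relation on $V(G)$, and the graphs $G$ form a class of bounded twin-width or a class of bounded expansion. The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item There is one $\FOp$ formula that defines every $H$ in some coloring of $G$.
\item There is one $\FOm$ formula that defines every $H$ in some coloring of $G$.
\item There are $r$ and $f$ such that every $H$ is $(r,f)$-controlled by $G$.
\end{enumerate}
If the relations $H$ are graphs, these conditions are also equivalent to the following.
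\begin{enumerate}[label=(\roman*),start=4]
\item There are $r$ and $f$ such that for every pair, every $k$, and every $k$-flip $G'$ of $G$, some $f(k)$-flip of $H$ has only edges whose endpoints are at distance at most $r$ in $G'$.
\end{enumerate}
For bounded expansion, the formula in (i) can be chosen without parity quantifiers.
\end{theorem}

Nothing is assumed about $H$. The twin-width case covers classes of bounded cliquewidth, proper minor-closed classes, and unit interval graphs~\cite{tww1}. Its proof applies equally to ordered graphs, where the rank of a thick cut is the maximum over the edge relation and the order. There the restriction on twin-width can be dropped at the level of classes.

\begin{corollary}\label{cor:classes}
Let $\Cc$ be a graph class of bounded twin-width, or an arbitrary class of ordered graphs. A graph class $\Dd$ is $\FOp$-transducible from $\Cc$ if and only if, for some $r$ and $f$, every member of $\Dd$ is an induced subgraph of a graph that is $(r,f)$-controlled by a member of $\Cc$.
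\end{corollary}

For transductions of graphs with copying, apply this to the bounded blowups of $\Cc$. The equivalence of (i) and (ii) gives a second corollary.

\begin{corollary}
A graph class that is $\FOm$-transducible from a class of bounded twin-width is $\FOp$-transducible from it.
\end{corollary}

Some hypothesis on $G$ is necessary: Theorem~\ref{thm:main} fails for certain nowhere dense classes (Section~\ref{sec:cuts}). We leave open whether it holds for bounded merge-width~\cite{DT}, which generalizes both of our cases. We also do not determine when parity can be avoided.

The difficulty is that a contraction sequence of $G$ need not be definable in $G$. We cut it into trees whose subtrees look like modules from a distance, in the spirit of the delayed decompositions of Bourneuf and Thomass\'e~\cite{BT} and of factorization arguments such as~\cite{Col}. We then show that each portion of such a tree is either approximately definable, or can be replaced by a definable linear order, or is irrelevant to $H$.

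\section{Preliminaries}\label{sec:prelims}

\paragraph*{Graphs.} All structures are finite. A vertex \emph{distinguishes} two vertices if it is adjacent to exactly one of them. Two disjoint sets are \emph{homogeneous} if all or none of the pairs between them are edges. A set \emph{splits} another if it meets it without containing it. A binary matrix has bounded rank if and only if it has boundedly many distinct rows, or equivalently columns.

A graph has \emph{twin-width} at most $d$ if there is a sequence of partitions of its vertex set, from one part to singletons, in which each step splits one part in two and every part is homogeneous with all but at most $d$ other parts~\cite{tww1}.

Given a vertex order, $\WReach_d[u]$ is the set of vertices $w$ joined to $u$ by a path of length at most $d$ on which $w$ is smallest. In a class of \emph{bounded expansion}, for every $d$ there are orders in which these sets have bounded size~\cite{Zhu}.

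\paragraph*{Definability.} All statements concern families of instances, and \emph{bounded} means bounded over the family. The letter $c$ denotes a bounded quantity that may be increased during a proof. \emph{Definable} means definable by one $\FOp$ formula after adding boundedly many colors. Finitely many formulas can be combined into one by further colors. A family of sets is definable if one formula gives its members as the parameters range over a definable set.

We use two classical facts.
\begin{itemize}
\item Every $\FOp$ formula is equivalent to a Boolean combination of sentences and of formulas that are local around its free variables~\cite{KS}. Hence, if one formula defines a relation in each of several structures, then a definable relation in their disjoint union agrees with it inside each summand: store the truth values of the sentences as colors.
\item Products in a finite aperiodic monoid are first-order definable on words~\cite{Sch,MP}. The monotone maps of a finite chain form such a monoid.
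\end{itemize}

The next lemma is a variant of an argument from~\cite{BDG}.

\begin{lemma}\label{lem:far}
Let $\Lambda$ be a graph and $H\subseteq U\times U'$, where $U,U'\subseteq V(\Lambda)$. Suppose $\rk_H(A,B)\le k$ whenever $A\subseteq U$ and $B\subseteq U'$ are at distance more than $r$. Then there is a coloring, with a number of colors depending only on $k$, that determines $H$ on all pairs at distance more than $3r$.
\end{lemma}
\begin{proof}
Choose $A,B$ at distance more than $r$ such that $H[A,B]$ is invertible and as large as possible. Let $u,v$ be at distance more than $3r$. If $u$ is farther than $r$ from $B$ and $v$ is farther than $r$ from $A$, maximality gives $H(u,v)=H[u,B]\,H[A,B]^{-1}H[A,v]$. If $u$ is within distance $r$ of $b\in B$, then $(u,v)$ lies in the submatrix between the $r$-ball around $b$ and the complement of the $2r$-ball, which has rank at most $k$. The remaining case is symmetric. Color each vertex by the cases that apply to it and by its vectors in factorizations of these at most $2k+1$ matrices.
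\end{proof}

\paragraph*{Laminar families.} A family of nonempty sets is \emph{laminar} if any two members are nested or disjoint. Modular counting is a known way to represent such a family by its elements~\cite{BO,CGKKK}.

\begin{lemma}\label{lem:laminar}
Let $\Ll$ be a definable laminar family on a set $U$. Using colors on $U$ only, we have:
\begin{enumerate}[label=(\alph*)]
\item There is a definable, at most two-to-one map choosing an element from each member of $\Ll$. Hence every bounded labeling of $\Ll$ is definable.
\item Suppose each $K\in\Ll$ is partitioned into boundedly many classes, and each class of $K$ lies in a class of every member containing $K$. Then the classes, a numbering of them, and a representative of each are definable from $K$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Add $U$ and all singletons, so that $\Ll$ is a tree whose inner nodes have at least two children. We first show that any selection of one child per inner node is definable. Fix $\omega\in\FF_8-\{0,1\}$ and let $Z=\FF_8-\{0,\omega\}$. As $|Z|=6$, every element of $\FF_8$ is a sum of two elements of $Z$. So $1+\omega\in Z$ is a sum of $k$ elements of $Z$ for every $k\ge1$. Give the root the value $1$. A node of value $g$ gives $\omega g$ to its selected child, and gives the other children values in $gZ$ with sum $(1+\omega)g$. The value of a set is the sum of the values of its elements, so three parity quantifiers compute it, and the selection is definable.

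Now select a first and a different second child of every inner node. Map the node to the leaf reached by going to its second child and then always to the first child. This is injective on inner nodes.

(b) The classes form a laminar family, so $U$ has a linear order in which each class is an interval. Number the classes of each $K$ along this order. The passage from the classes of $K$ to those of its parent is a monotone map, which we store at $K$ using (a). Each element stores its class in the smallest member containing it. Its class in a larger member is given by a product of monotone maps along a chain of $\Ll$, and is thus definable. Applying (a) to the classes gives representatives.
\end{proof}

\section{Transductions and thick cuts}\label{sec:cuts}

This section proves Theorem~\ref{thm:main} and Corollary~\ref{cor:classes}, apart from one statement about layered graphs. The first two lemmas hold for all graphs and are forms of locality.

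\begin{lemma}\label{lem:easy}
In Theorem~\ref{thm:main}, (ii) implies (iii).
\end{lemma}
\begin{proof}
Let $\phi(\bar x,\bar y)$ have quantifier rank at most $q$, and take a thick cut of thickness $2^q$ and bounded rank. We show by induction that the matrix of $\phi$, for $\bar x$ inside $A_0$ and $\bar y$ outside $A_{2^q}$, has boundedly many distinct rows. Atomic formulas and Boolean connectives are immediate.

For a quantifier over $z$, let $m=2^{q-1}$ and count the witnesses inside and outside $A_m$ separately. For $z\in A_m$, induction on $A_m,\dots,A_{2m}$ shows that the matrix indexed by $\bar xz$ and $\bar y$ has boundedly many distinct columns. Hence so does the matrix of counts. For $z\notin A_m$, induction on $A_0,\dots,A_m$ shows that the matrix of counts has boundedly many distinct rows. The quantifier depends only on boundedly much information about each count, so the claim follows.
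\end{proof}

\begin{lemma}
If the relations $H$ are graphs, then (iii) and (iv) are equivalent.
\end{lemma}
\begin{proof}
In a $k$-flip $G'$, the balls of radii $0,\dots,r$ around a set form a thick cut of $G$ of rank at most $k$. So (iii) and Lemma~\ref{lem:far} give a bounded coloring that determines $H$ on pairs at distance more than $3r$ in $G'$. Flipping accordingly gives (iv).

Conversely, given a thick cut of bounded rank, a bounded flip of $G$ removes all edges between $A_{i-1}$ and $V(G)-A_i$, for all $i$. In this flip, $A_0$ and $V(G)-A_r$ are at distance more than $r$. By (iv), a bounded flip of $H$ has no edges between them.
\end{proof}

The sparse case follows the use of weak reachability in~\cite{Dre,GGJPT}.

\begin{lemma}
For bounded expansion, (iii) implies that $H$ is definable without parity quantifiers.
\end{lemma}
\begin{proof}
Let $d=3r$ and fix an order in which the sets $\WReach_{2d+1}[u]$ are bounded. For a bounded set $Z$, delete the edges incident with $Z$. Balls in the remaining graph form thick cuts of $G$ of rank at most $|Z|$. By Lemma~\ref{lem:far}, a bounded coloring $\lambda_Z$ determines $H$ on all pairs of distinct vertices for which every connecting path of length at most $d$ meets $Z$.

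Every such path between $u$ and $v$ meets $\WReach_d[u]\cap\WReach_d[v]$, in its smallest vertex. If this intersection is empty, use $\lambda_\varnothing$. Otherwise let $w$ be its largest element. Then the intersection lies in $Z_w=\WReach_{2d}[w]$, and we use $\lambda_{Z_w}$.

Greedily give the vertices boundedly many names, so that $w$ is named differently from the other members of $\WReach_{2d+1}[w]$. Let $u$ store the names and order of the vertices $w\in\WReach_d[u]$, together with $\lambda_{Z_w}(u)$ and the corresponding decoding rule. For vertices $w$ with one name, the sets $\{u: w\in\WReach_d[u]\}$ are disjoint, pairwise nonadjacent, and of radius at most $d$. After marking their union, a first-order formula tests whether $u$ and $v$ lie in the same set. This identifies the required $w$. The diagonal of $H$ is a color.
\end{proof}

The implication from (iii) to (i) fails for every class of $K_{t,t}$-free graphs of unbounded average degree, and there are nowhere dense classes of this kind. Indeed, in a $K_{t,t}$-free graph, the edges of a bipartite subgraph induced by two sets, if its matrix has bounded rank, have a bounded vertex cover. So all $2^{|E(G)|}$ spanning subgraphs of $G$ satisfy (iii) with $r=1$, while one formula defines only $2^{O(|V(G)|)}$ relations.

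\paragraph*{Layered graphs.} A \emph{layered graph} $\Gamma$ has layers $V_0,\dots,V_r$, and edges only between consecutive layers. The vertices of $V_0$ are \emph{rows} and those of $V_r$ are \emph{columns}. For $S\subseteq V(\Gamma)$, write $S_i=S\cap V_i$. A subset $A\subseteq S$, viewed as a \emph{cut} of $\Gamma[S]$, has \emph{rank} $\max_i\rk_\Gamma(A_{i-1},S_i-A_i)$. Bounded rank is preserved by intersecting two cuts, by taking a cut of a cut, by deleting rows, and by adding columns.

A \emph{bounded sequence} for $\Gamma$ consists of partitions $P_0,\dots,P_m$ of $V(\Gamma)$ with the following properties. Parts lie within layers, $V_0\in P_0$, the size of $P_0$ is bounded, and $P_m$ consists of singletons. Each part of $P_t$ is a union of at most two parts of $P_{t+1}$. Each part \emph{conflicts}, that is, fails to be homogeneous, with boundedly many parts of its partition.

\begin{theorem}\label{thm:layered}
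Fix $r\ge2$ and $f$. Consider a family of layered graphs $\Gamma$ with bounded sequences, and relations $H\subseteq V_0\times V_r$ such that $\rk_H(A_0,V_r-A_r)\le f(k)$ for every cut $A$ of rank at most $k$. Then $H$ is definable in $\Gamma$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:classes} using Theorem~\ref{thm:layered}]
It remains to derive (i) from (iii) for bounded twin-width. Let $H$ be $(\rho,f)$-controlled, with $\rho\ge1$. Let $V_0$ and $V_{\rho+1}$ be copies of $V(G)$, and $V_1,\dots,V_\rho$ copies of $V(G)\times\{0,1\}$. Join each copy of $x$ to the following vertices of the next layer: to $(x,0)$, to $(y,1)$ when $xy\in E(G)$, and to $x$ when that layer is the last. Copying the partitions of $G$ gives a bounded sequence.

Let $A$ be a cut of bounded rank and $B_i$ the projection of $A_i$ to $V(G)$. Then $Z=\bigcup_i(B_{i-1}-B_i)$ is bounded, and the sets $B_i\cup Z$, for $i\le\rho$, form a thick cut of bounded rank. So $H$ has bounded rank on $B_0\times(V(G)-B_{\rho+1})$. Theorem~\ref{thm:layered} applies, and its formula translates to $G$.

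For ordered graphs, add a further copy of $V(G)$ to the middle layers for the order. Corollary~\ref{cor:classes} follows for bounded twin-width. A class of ordered graphs of unbounded twin-width transduces all graphs~\cite{tww4}, so by Lemma~\ref{lem:easy} both conditions of the corollary then hold for every $\Dd$.
\end{proof}

\section{Tasks and scaffolds}\label{sec:tasks}

From now on we work in the setting of Theorem~\ref{thm:layered}. We set up an induction, state its key lemma, and derive the theorem from it.

\paragraph*{The part tree.} A \emph{node} is a part $X\subseteq V_0$ of some $P_t$, together with its \emph{time} $t(X)=t$. The nodes form a tree under refinement. Consider paths of conflicts in $P_{t(X)}$ that start at $X$. Let $F(X)$ be the union of the parts reached through increasing layers. Let $W(X)\supseteq F(X)$ be the union of the parts reached by first increasing and then decreasing the layer. Both sets consist of boundedly many parts and shrink as $X$ descends. The set $F(X)$ is a cut of bounded rank. If $t(X)=t(Y)$ and $F(Y)$ meets $W(X)$, then $Y\subseteq W(X)$.

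\paragraph*{Tasks.} Subproblems will share vertices, so not every vertex can carry its own colors in each of them. A \emph{task} $\tau$ consists of:
\begin{itemize}
\item a set $S\subseteq V(\Gamma)$ with a coloring $\chi$ that refines $P_0$;
\item a partition of $S$ into \emph{atoms} that refines $\chi$, in which rows and columns are singletons;
\item a set $Q\subseteq S_0\times S_r$ of \emph{queries}, which is a disjoint union of bicliques called \emph{clusters}; and
\item an integer $q\ge1$ and a function $f$.
\end{itemize}
In a task, a node is identified with its rows in $S$ when it is used as a set. It is \emph{open} if it has more than $q$ rows, and \emph{closed} otherwise. A set of rows is \emph{coherent} if $\rk_H(A_0,S_r-A_r)\le f(k)$ for every cut $A$ of $\Gamma[S]$ of rank at most $k$ with $A_0$ inside that set. We require:
\begin{enumerate}[label=(T\arabic*)]
\item If $X$ is open, every atom meeting $W(X)$ lies in a part of $P_{t(X)+1}$.
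\item The rows of each cluster form a coherent set.
\item If $X$ is not coherent, then $Q$ is \emph{local at $X$}: whenever $(u,v)\in Q$ and $u$ or $v$ lies in $F(X)$, both lie in $W(X)$.
\end{enumerate}
In every family of tasks, $q$, $f$, and the number of colors are bounded. Definability in a task refers to $\Gamma[S]$ with the atom equivalence and $Q$, and \emph{only unions of atoms may be used as colors}. A task is \emph{solvable} if a definable relation agrees with $H$ on $Q$.

A \emph{subtask} is any task whose vertex set lies in $S$ and whose coloring refines $\chi$. It is \emph{faithful} if all coherent nodes remain coherent. Restricting $\tau$ to a cut of bounded rank gives a faithful subtask, after increasing $f$. In particular, this holds for $\tau|X$, obtained by deleting the rows outside $X$.

We often use the following without comment. Suppose the rows are split into boundedly many sets, each the row set of a definable cut $A$ of bounded rank, and the restrictions to these cuts are solvable. Then $\tau$ is solvable. Indeed, by (T2), the queries from $A_0$ to $S_r-A_r$ have bounded rank in each cluster, so colors answer them.

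\paragraph*{Regions.} A task is \emph{tame} if all families of its faithful subtasks are solvable. If $X$ is closed, then $\tau|X$ is tame, since every column can store its entries. A \emph{region} $R$ is a connected subtree of the part tree. Its \emph{exits} are the nodes outside $R$ whose parent is in $R$. A task $\tau$ is \emph{ready} for $R$ if its rows lie in the root of $R$ and $\tau|Y$ is tame for every exit $Y$. Finally, $R$ is \emph{transparent} for $\tau$ if all families of subtasks of $\tau$ that are ready for $R$ are solvable.

Readiness passes to faithful subtasks. So if $R$ is transparent and $\tau$ is ready, then $\tau$ is tame. Moreover:
\begin{itemize}
\item If $Y\in R$ and $\tau|Y$ is tame, we may \emph{prune} $Y$ and its descendants from $R$, keeping $\tau$ ready.
\item A single node is transparent: split the rows between its children.
\item If $R$ is partitioned into transparent regions and each branch meets boundedly many of them, then $R$ is transparent. This \emph{composition rule} follows by induction from the bottom.
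\end{itemize}

\paragraph*{Scaffolds.} Let the rows of $\tau$ lie in the root of $R$. A subset $T\subseteq R$ containing the root is a tree under ancestry. The \emph{block} of $X\in T$ consists of the nodes of $R$ whose nearest ancestor in $T$ is $X$. We write $\up Xi$ for the $i$th ancestor of $X$ in $T$, or the root if there is none.

\begin{definition}
A \emph{scaffold} consists of such a tree $T$, a coloring $\kappa$, and a map $\pos\colon S\to T$. The coloring $\kappa$ refines $P_0$, is refined by $\chi$, and gives all rows one color. Writing $S[X]$ for the set of vertices positioned at or below $X$, we require:
\begin{enumerate}[label=(S\arabic*)]
\item The position of a row is the deepest node of $T$ containing it.
\item For every non-root $X$, we have $S[X]\subseteq F(X)$ and $S\cap W(X)\subseteq S[\up X1]$.
\item For every non-root $X$, each $\kappa$-class of $S[X]$ lies in one part at time $t(\up X1)$, and only vertices of $S[\up X1]$ distinguish two of its members.
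\end{enumerate}
The scaffold is \emph{good} if its blocks are transparent, uniformly as a family.
\end{definition}

The \emph{depth} of a vertex and the \emph{distance} between vertices refer to their positions in $T$. Scaffolds pass to subtasks. They pass to \emph{contractions}, that is, subsets of $T$ containing the root. They also pass to subtrees of $T$, with the union of their blocks as the region. In both cases a position moves to its nearest surviving ancestor, or to the new root if there is none. Subtrees of good scaffolds are good. By composition, so is the contraction that keeps every $c$th level, and a good scaffold of bounded height has a transparent region. We always prune closed nodes, so all nodes of $T$ are open.

\begin{lemma}\label{lem:key}
A region with a good scaffold is transparent.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:layered} using Lemma~\ref{lem:key}]
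Let $\kappa$ be a coloring between $P_0$ and $\chi$. Call two parts \emph{confusable} if they contain vertices of $S$ of the same $\kappa$-color. We prove the following by induction on $\mu$, with an inner induction on the number of $\kappa$-colors present in $S$:
\begin{quote}
If $W(X)$ contains at most $\mu$ confusable pairs of parts for every $X\in R$, then $R$ is transparent.
\end{quote}
The theorem follows by taking $S=V(\Gamma)$, singleton atoms, all pairs as queries, and the whole part tree as $R$, since that region has no exits.

Take a ready subtask. Split its rows by $\kappa$, and restrict to $F$ of the root, which is a union of atoms by (T1). Prune the closed nodes. Also prune every $Y$ for which $S\cap F(Y)$ misses a color present in $S$. This is allowed by the inner induction, since subtasks with rows in $Y$ can be restricted to $F(Y)$.

Call a proper descendant $Y$ of $X$ \emph{clean over $X$} if equally colored vertices of $S\cap W(Y)$ always lie in the same part at time $t(X)$. Put the root in $T$. Whenever $X\in T$, add the first nodes below $X$ that are clean over $X$.

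The blocks are transparent. If $\mu=0$, they are single nodes. Otherwise, take a subtask in which $X\in T$ is open, and refine its colors by the parts of $W(X)$, as (T1) permits. Then $W(X)$ has no confusable pair. Every other node $Y$ of the block is not clean, so $W(Y)$ has a confusable pair lying in different parts at time $t(X)$. That pair is no longer confusable, and the induction on $\mu$ applies.

Let $\pos(w)$ be a node $X\in T$ of largest time with $w\in F(X)$. Then (S1) holds and $S[X]\subseteq F(X)$. Suppose $X$ is not the root and $w\in S\cap F(X)$. The ancestor of $\pos(w)$ at time $t(X)$ lies in $W(X)$, so by cleanness it lies in $\up X1$. Hence $S\cap F(X)\subseteq S[\up X1]$.

Since $F(X)$ contains all colors, cleanness also gives $S\cap W(X)\subseteq F(\up X1)$, so $S\cap W(X)\subseteq S[\up X2]$. Each color class of $S[X]$ lies in one part of $F(\up X1)$, so it is distinguished only by vertices of $S\cap W(\up X1)\subseteq S[\up X3]$. Keeping every third level yields a good scaffold, and Lemma~\ref{lem:key} applies.
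\end{proof}

\section{Towers and windows}\label{sec:windows}

This section shows how to solve a task when its scaffold can be defined approximately.

A property of scaffolds is \emph{hereditary} if it passes to subtasks, subtrees, and contractions. It is \emph{settled} if every good scaffold with the property has a transparent region. To settle a hereditary property, it suffices to solve ready tasks in two modes:
\begin{itemize}
\item the \emph{complete} mode, where $Q=S_0\times S_r$; and
\item the \emph{local} mode, where $Q$ is local at every node of $T$.
\end{itemize}
Indeed, the complete mode handles every ready task whose rows are coherent, by enlarging $Q$. So $\tau|Y$ is tame for every coherent $Y\in T$. After pruning these nodes we are in the local mode, by (T3). Below, tasks are in one of these modes, which restrictions preserve.

The \emph{hull} of a set $A$ of rows is the cut whose first layer is $A$, and whose $i$th layer consists of the vertices of $S_i$ that distinguish two $\kappa$-equal vertices of its previous layer. It is definable, monotone in $A$, and of bounded rank. Let $\hull(A)$ be this cut, with the $Q$-neighbors of $A$ added in the local mode.

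\begin{lemma}\label{lem:local}
Let $X\in T$.
\begin{enumerate}[label=(\alph*)]
\item An atom meeting $S[X]$ lies in $S[\up X1]$. In the local mode, the same holds for the two ends of a query.
\item If $A\subseteq X$, then $\hull(A)\subseteq S[\up Xr]$.
\item A vertex that distinguishes two members of an atom is at bounded distance from them.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from (T1), locality, and (S2). Part (b) follows from (S3) and (a).

For (c), let $w$ distinguish two members of an atom $\alpha$, and let $x\in\alpha$. By (a) and (S3), $w\in S[\up{\pos(x)}2]$. Let $Z=\pos(w)$, and suppose $\alpha$ avoids $S[\up Z1]$, hence $W(Z)$. Take the highest ancestor $Y$ of $Z$ in the part tree such that $\alpha$ avoids $W(Y)$. By (T1), or because $\chi$ refines $P_0$, the atom lies in one part at time $t(Y)$. That part conflicts with the part of $w$, which lies in $F(Y)$. So $\alpha\subseteq W(Y)$, a contradiction. Thus $\alpha$ meets $S[\up Z1]$, which bounds the distance.
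\end{proof}

A \emph{tower} for $T$ is a definable family of row sets arranged in levels, as follows. Level $0$ is $\{S_0\}$. Sets of one level are disjoint, and each set of level $j+1$ is a proper subset of one of level $j$. Each set $A$ of level $j$ lies in a node $X_A$ of depth $j$, and each node of depth $j+1$ lies in a set of level $j$.

A \emph{ball cover} is a definable family of nonempty row sets, called \emph{balls}, such that:
\begin{itemize}
\item each ball lies in some node $X$ and splits no node $c$ levels below $X$; and
\item each node $Y$ lies in a ball contained in $\up Yc$.
\end{itemize}
A ball cover remains one under any contraction, with a larger $c$. It may have many more balls than there are vertices, so we use parity to select among them.

\begin{lemma}\label{lem:balls}
Suppose $T$ has a ball cover, and every non-root node has fewer rows than its parent. Then for some bounded $\lambda$ there is a tower for the contraction of $T$ to the depths $0,\lambda-c,2\lambda-c,\dots$
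\end{lemma}
\begin{proof}
Let $d(B)$ be the depth of the deepest node containing the ball $B$. Then $B$ splits no node of depth $d(B)+c$. Put $L=4c+2$. Let $\Omega\subseteq\FF_2^4$ be the set where $x_1x_2+x_3x_4=1$. Every vector is a sum of two vectors in $\Omega$, and also of two vectors outside $\Omega$. We assign vectors to rows, give each set the sum of its vectors as its \emph{value}, and call a ball \emph{marked} if its value is in $\Omega$.

Work from the top down. Let $X$ be a node of depth $D\equiv0\pmod{2L}$ whose value is already prescribed. Cover its descendants of depth $D+c+1$ by a minimal family of balls, each lying in a child of $X$. Call the descendants of depth $D+2c+1$, and the remaining single rows of $X$, \emph{units}. Each chosen ball is a union of units and contains a unit outside the other chosen balls. Give these private units values in $\Omega$, and the other units value $0$. If at least two balls were chosen, this can be done with the prescribed sum. Otherwise some unit lies outside the chosen balls and takes the remainder.

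A unit with a child divides its value into two vectors outside $\Omega$, and passes them to two different pieces, a piece being a child or a row outside the children. Every other unit, and every deeper node down to depth $D+2L$, passes its value to one piece. Then no ball inside $X$ with $D+2c+2\le d(B)\le D+2L-c$ is marked: it is a union of rows and nodes of depth $D+2L$, at most one of which has a nonzero value, and that value is outside $\Omega$.

Repeat the construction with separate vectors for the depths $D\equiv L\pmod{2L}$, starting from zero values at depth $L$. The marked balls now fall into generations $k\ge0$, and the parity of $k$ is definable. Those of generation $k$ satisfy $kL-c<d(B)\le kL+2c+1$ and cover all nodes of depth $kL+c+1$.

Call two balls of odd generation \emph{equivalent} if they lie in the same balls of even generation. A ball of odd generation $k$ lies in one of generation $k-1$ and in none of a later generation than $k$. So equivalent balls have the same generation. Balls of generation $k$ within one node of depth $kL-c$ are equivalent, since earlier generations do not split that node.

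For $j\ge1$, let level $j$ consist of the unions of the equivalence classes of generation $2j+1$. These unions are disjoint. Each lies in a ball of generation $2j$, hence in a node of depth $2jL-c$. Each node of depth $2(j+1)L-c-1$ lies in one of them. The unions of generation $1$ are recognizable as the maximal ones; replace them by $S_0$. This gives a tower with $\lambda=2L$.
\end{proof}

Put $e=r+4$. In a tower, a set of level at most $0$ means $S_0$.

\begin{lemma}\label{lem:windows}
Let $\tau$ be ready for $R$, with a scaffold, not necessarily good, that has a tower. For each $J\ge0$ and each set $A$ of level $J-3e$, there is a subtask ready for $R$, called a \emph{window}, such that:
\begin{enumerate}[label=(W\arabic*)]
\item Its rows lie in $A$, with boundedly many in each set of level $J+1$. Nodes of depth $J+2$ are closed in it.
\item Each of its atoms is an old atom, or a union of old atoms that all meet $\hull(B)$ for one set $B\subseteq A$ of level $J+e$.
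\item The windows are uniformly definable, and so is any bounded coloring of the pairs (window, atom of the window).
\item Each query is definably mapped to a query of a window with the same value of $H$.
\end{enumerate}
In the local mode, the queries of windows are old queries.
\end{lemma}
\begin{proof}
For $A$ of level $j\ge1$, let $\ext A$ be the union of the atoms that meet $\hull(B)$ for some $B\subseteq A$ of level $j+e$. By Lemma~\ref{lem:local}, each such atom lies in $S[Y]$ for a node $Y\subseteq A$ of depth $j+1$. So the sets $\ext A$ are nested like the tower, are disjoint on each level, and satisfy $\ext A\subseteq S[X_A]$. The columns of $\ext A$ lie in $\hull(A)$. On levels at most $0$, let $\ext A=S$ and read $\hull(A)$ as $S$.

\emph{Representatives.} These are used only in the complete mode. Partition each tower set $B$ of positive level according to the rows of $H$ over $S_r-\hull(B)$. There are boundedly many classes, and Lemma~\ref{lem:laminar} gives definable representatives.

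For $B$ of level $j\ge e$, partition the columns of $\ext B$ according to their entries in the rows outside the ancestor $B'$ of $B$ of level $j-e+1$. There are boundedly many classes here too. To see this, let $Z_i=\up{X_B}{(e-2-i)}$ for $0\le i\le r$. By (S3), the sets $S_i-S[Z_i]$ form a cut of bounded rank. It contains the rows outside $B'$ and avoids the columns of $\ext B$. If several sets $B$ give the same columns, use the deepest. Lemma~\ref{lem:laminar} again gives representatives.

\emph{The window for $(A,J)$.} Its middle layers are those of $\ext A$. For each $B\subseteq A$ of level $J+e$, merge each $\chi$-class of $\ext B$ in these layers into one atom. Its rows are the rows of $A$ whose last level in the tower is $J$, and the representatives of the sets of level $J+1$ in $A$. Its columns are those of $\ext A$ outside all these sets $\ext B$, and the representative columns of the sets $\ext B$. Its queries are the pairs in $Q$ of a row and a column of the window that lie in $C$ and $\ext C$, respectively, for some $C$ of level $J-e$. Increasing $q$ gives (W1), and (W2) is immediate.

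For (W3), store the colors of representatives and merged atoms at the corresponding tower sets, by Lemma~\ref{lem:laminar}. Every other atom occurs only in boundedly many windows, for consecutive values of $J$, so it stores its own colors.

For (W4), let $(u,v)\in Q$, and let $A_j$ be the set of level $j$ containing $u$. Take the largest $J$ with $v\in\hull(A_J)$. Then $v\in\ext{A_{J-e}}$. In the local mode, $J$ is the last level of $u$, and Lemma~\ref{lem:local}(a) shows that $(u,v)$ is itself a query of the window.

In the complete mode, if $A_{J+1}$ exists, replace $u$ by its representative $u'$ there; otherwise let $u'=u$. This preserves the entry, as $v\notin\hull(A_{J+1})$. If $v\in\ext B$ for some $B$ of level $J+e$, then $u'\notin B'$, since otherwise $v\in\hull(B)\subseteq\hull(A_{J+1})$. So we may also replace $v$ by its representative.

\emph{The window satisfies (T1).} Only merged atoms need checking. Such an atom lies in a $\kappa$-class of $S[X]$, where $X=X_B$. Suppose it meets $W(Y)$. If $t(Y)<t(\up X1)$, then (S3) gives (T1) at $Y$. Otherwise the ancestor of $Y$ at time $t(\up X1)$ lies in $W(\up X1)$. By (S2), $Y$ has no rows or lies below $\up X2$, so it is closed in the window.

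\emph{The window satisfies (T2) and (T3).} Let $C^*\subseteq A$ have level $J-2e$. The middle layers of the hull of $C^*$ lie in $\ext A$. Take a cut of bounded rank in the window with rows in $C^*$. Intersect its middle layers with that hull, and add all columns outside the window. This gives a cut of bounded rank in $\Gamma[S]$. So coherent subsets of $C^*$ remain coherent, which gives (T2).

Suppose that a node $Y$ loses coherence. Its rows in the window then lie in no single such $C^*$. Consider a query $(u,v)$ of the window, given by $C$, with an end in $F(Y)$. Both ends lie in $F(X_C)$. If $t(Y)\ge t(X_C)$, then (S2) puts $Y$ below $\up{X_C}1$, hence inside one $C^*$, a contradiction. So $X_C$ has an ancestor $X^*$ at time $t(Y)$, with $u,v\in F(X^*)$. Either $u\in Y$ and $X^*=Y$, or $v\in F(Y)$ and $X^*\subseteq W(Y)$. Both cases give (T3).

Finally, the window's rows in an exit $Y$ of $R$ share one position, of depth at least $J$. They thus lie in one $C^*$. So the restriction of the window to $Y$ is a faithful subtask of $\tau|Y$, and the window is ready.
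\end{proof}

\begin{corollary}\label{cor:balls}
A ready task with a good scaffold that has a ball cover is solvable.
\end{corollary}
\begin{proof}
Contract every path of nodes having the same rows. The resulting blocks are transparent, since a subtask has all its rows in the last node of the path. Apply Lemmas~\ref{lem:balls} and~\ref{lem:windows}. In each window, the subtree below $X_A$ has bounded height once closed nodes are pruned. So the windows are solvable by composition, and (W3) and (W4) combine their solutions.
\end{proof}

\section{Transparency of scaffolds}\label{sec:key}

We now prove Lemma~\ref{lem:key}, by simplifying the adjacency one pair of colors at a time.

A \emph{channel} $(a,b)$ consists of a subset $a$ of some layer and a subset $b$ of the next, each a union of $\chi$-classes within one $\kappa$-class. It is \emph{quiet} if its adjacency agrees with a matrix of bounded rank on all pairs at distance more than $c$. This is hereditary. By Lemma~\ref{lem:local}(c), after increasing $c$, the matrix can be taken constant on atoms: use one member of each atom. It is then definable by colors.

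Suppose all channels between $\kappa$-classes in layers $0,\dots,i$ are quiet. Let $\Lambda$ be the definable graph of pairs in these layers where the adjacency differs from the chosen matrices. Its edges join vertices at bounded distance. A row is \emph{linked} to the vertices it reaches in $\Lambda$ through increasing layers, including itself. A set of rows \emph{generates} a cut of bounded rank, consisting of its linked vertices and all later layers.

\begin{lemma}\label{lem:quiet}
The property that all channels are quiet is settled.
\end{lemma}
\begin{proof}
By (T2) and the generated cuts, Lemma~\ref{lem:far} applies to $\Lambda$ within each cluster. It answers the queries at $\Lambda$-distance more than $3r$.

Choose a large bounded $M$. Group the rows of depth in $[iM,(i+1)M)$ by their ancestor of depth $\max(0,(i-1)M)$. For each group, restrict to the cut it generates, enlarged by the columns within $\Lambda$-distance $3r$ of the group. The open nodes below that ancestor form a tree of bounded height, so these restrictions are solvable.

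Two groups with the same $i$ modulo $3$ are at distance at least $2M$. So their restrictions share no atom, and are joined by no edge of $\Lambda$ and, in the local mode, by no query. In the complete mode the formulas need not mention $Q$. With adjacency expressed through $\Lambda$ and colors, these restrictions thus form a definable disjoint union. Their solutions combine by the first fact in Section~\ref{sec:prelims}.
\end{proof}

Fix a channel $(a,b)$, and a hereditary property $\Pp$ which includes that all channels up to the layer of $a$ are quiet. For $X\in T$ and a proper descendant $Y$, consider the following \emph{patterns}, with all witnesses in $S[X]$:
\begin{enumerate}[label=(P\arabic*)]
\item There is a vertex of $b$ outside $S[Y]$.
\item There is a vertex of $a$ outside $S[\up Y1]$ whose adjacency to some vertex of $b\cap S[Y]$ differs from a given value $\varepsilon$.
\item There are $x\in a\cap S[Y]$ and $w,w'\in b-S[\up Y1]$ such that $x$ is adjacent to $w$ but not to $w'$.
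\item As in (P3), and some $z\in a$ is adjacent to $w'$ but not to $w$.
\end{enumerate}
By (S3), in (P2)--(P4) the witness in $S[Y]$ can be replaced by any vertex of its color in $S[Y]$. A scaffold \emph{avoids} a pattern if the pattern never holds with $X$ the root. Avoiding (P3) or (P4) is hereditary.

Suppose that $\Pp$ together with avoidance of a pattern is settled. Then a good scaffold with $\Pp$ has a good contraction in which every non-root node has witnesses for the pattern within the subtree of its new parent. To obtain it, keep the root, and below each kept $X$ keep the first nodes $Y$ for which $(X,Y)$ has the pattern. In the new block of $X$, a subtask with rows in a node $r$ levels below $X$ can be restricted to its hull. That hull lies in $S[X]$, so the remaining subtree of the block avoids the pattern. Composition makes the block transparent. We call this \emph{contracting for} the pattern.

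The channel is \emph{one-sided} if, for some $\varepsilon\in\{0,1\}$, the adjacency of $x\in a$ and $w\in b$ equals $\varepsilon$ whenever $w\notin S[\up{\pos(x)}c]$. This too is hereditary.

\begin{lemma}\label{lem:onesided}
If $\Pp$ with $(a,b)$ quiet is settled, then so is $\Pp$ with $(a,b)$ one-sided.
\end{lemma}
\begin{proof}
For $x\in a$, let $N(x)$ be the set of $w\in b$ whose adjacency to $x$ differs from $\varepsilon$. For a row $u$, let $N(u)$ be the union of $N(x)$ over the vertices $x\in a$ linked to $u$. The rows with $N(u)=\varnothing$ generate a cut in which the channel is quiet. So assume $N(u)\ne\varnothing$ for all rows.

If (P1) is avoided, then $b$ is empty, or $T$ is a path with all of $b$ at its end. The channel is then quiet by (S3). If (P2) is avoided, it is quiet by one-sidedness. So we may contract for (P1), and then for (P2).

For $x\in a$, put $B_x=\{u:N(u)\subseteq N(x)\}$. We check that the nonempty sets $B_x$, together with $S_0$, form a ball cover. Note that $N(u)\subseteq S[\up Yc]$ for $u\in Y$, and that $N(u)$ does not split $b\cap S[Y]$ for $u\notin\up Yc$.

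Let $X=\up{\pos(x)}c$, so that $N(x)\subseteq S[X]$. If $u\in B_x$ lay outside $\up X{(c+1)}$, then $N(u)$ would contain all of $b\cap S[\up X1]$. By (P1) this includes a vertex outside $S[X]$, which is impossible. For $Y$ sufficiently deeper than $x$, the set $N(x)$ does not split $b\cap S[\up Yc]$, so $B_x$ does not split $Y$. Finally, if $\up Yc$ is not the root, its witness $x$ for (P2) is at bounded distance from $Y$ and has $Y\subseteq B_x$. Corollary~\ref{cor:balls} applies.
\end{proof}

\begin{corollary}\label{cor:paths}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item If $\Pp$ with $(a,b)$ quiet is settled, then so is $\Pp$ with (P3) avoided.
\item The property that $T$ is a path is settled.
\end{enumerate}
\end{corollary}
\begin{proof}
(a) Each $x\in a$ has constant adjacency to the vertices of $b$ outside $S[\up{\pos(x)}1]$. Split $a$ by this constant, using one member of each atom. By Lemma~\ref{lem:local}, this gives two one-sided channels. Apply Lemma~\ref{lem:onesided} twice.

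(b) On a path, split $b$ by the adjacency to a deepest vertex of $a$, again using one member of each atom. By (S3) and Lemma~\ref{lem:local}, this gives two one-sided channels. List the channels between $\kappa$-classes by increasing layer. Starting from Lemma~\ref{lem:quiet}, use Lemma~\ref{lem:onesided} to drop the assumption of quietness for one channel at a time, from last to first.
\end{proof}

\begin{lemma}\label{lem:cross}
If $\Pp$ with (P4) avoided is settled, then so is $\Pp$.
\end{lemma}
\begin{proof}
Rows linked to no vertex of $a$ generate a cut that avoids (P4). So assume every row is linked to a vertex of $a$, and contract for (P4). Every non-root $Y$ now has witnesses $w_Y,w'_Y,z_Y\in S[\up Y1]-S[Y]$ that work for all vertices of $a\cap S[Y]$.

For a subset $A$ of $a$ or of $b$, let $\delta(A)$ be the set of vertices on the other side of the channel that distinguish two members of $A$. For $x,z\in a$, put
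\[B_1=\delta(\{x,z\}),\qquad A_1=\{x,z\}\cup\delta(B_1),\qquad B_2=\delta(A_1),\qquad A_2=A_1\cup\delta(B_2).\]
Let $X$ be the deepest node with $x,z\in S[X]$. By (S3), $A_2\subseteq S[\up X4]$. Let $Y_1,Y_2,\dots$ be a descending path starting at a child of $X$.

Suppose $x\in S[Y_4]$, so that $z\notin S[Y_1]$. Then $z$ has constant adjacency to $b\cap S[Y_2]$. By symmetry under complementation, assume it has no neighbor there. Then $w_{Y_3},w_{Y_4}\in B_1$. The vertex $z_{Y_4}$ is adjacent to $w_{Y_3}$ but not to $w_{Y_4}$, so it lies in $A_1$. Hence $w_{Y_4},w'_{Y_4}\in B_2$, and $a\cap S[Y_4]\subseteq A_2$. The same holds with $x$ and $z$ exchanged.

Suppose instead that $x,z\notin S[Y_4]$. Then $B_1$ contains all or none of $b\cap S[Y_5]$. In the first case $A_1\supseteq a\cap S[Y_6]$, by the witnesses for $Y_6$. In the second, $A_1$ does not split $a\cap S[Y_6]$, by (S3). Repeating this argument shows that $A_2$ does not split $a\cap S[Y_8]$.

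Thus $A_2$ splits $a\cap S[Y]$ for no $Y$ eight levels below $X$. Also, every $Y$ of depth at least $4$ has $a\cap S[Y]\subseteq A_2$ for a pair with $X=\up Y4$: take $x\in a\cap S[Y]$ and $z=z_{\up Y3}$. Links have bounded length, so the sets of rows linked to the sets $A_2$, together with $S_0$, form a ball cover. Corollary~\ref{cor:balls} applies.
\end{proof}

In the remaining case the channel behaves like a linear order, and its tree may not be definable at all.

\begin{lemma}\label{lem:flat}
If $\Pp$ with (P3) avoided is settled, then so is $\Pp$ with (P4) avoided.
\end{lemma}
\begin{proof}
We use induction on the number of $\kappa$-colors present. As before, assume every row is linked to a vertex of $a$. If the hull of a node misses a color, the induction applies to all subtasks at that node after restricting them to their hulls, so we prune it. Thus \emph{the hull of every node contains all colors}.

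Contract for (P3), and then keep every $c$th level for a sufficiently large $c$. For an atom $\beta\subseteq b$, let $M_\beta$ be the set of rows linked to some vertex of $a$ that has a neighbor in $\beta$. Now $\hull(Y)\subseteq S[\up Y1]$ for every node $Y$, and:
\begin{enumerate}[label=(F\arabic*)]
\item If $\beta$ avoids $S[\up Y1]$, then $M_\beta$ does not split $Y$.
\item If $\beta,\beta'$ meet $S[Y]$, then $M_\beta$ and $M_{\beta'}$ differ only inside $\up Y1$.
\item If $\beta,\beta'$ avoid $S[\up Y1]$ and $Y\subseteq M_\beta-M_{\beta'}$, then $M_{\beta'}\subseteq M_\beta$.
\item If $Y$ is not the root, there are $\beta,\beta'\subseteq S[\up Y1]-S[Y]$ with $Y\subseteq M_\beta-M_{\beta'}$.
\end{enumerate}
Here (F1) and (F2) follow from (S3) and Lemma~\ref{lem:local}(a). Property (F3) holds because (P4) is avoided. For (F4), use the witnesses of (P3) at a discarded node halfway between $Y$ and its parent, together with Lemma~\ref{lem:local}.

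We may assume the root is not a leaf. Choose a longest chain $\varnothing=M_0\subset M_1\subset\dots\subset M_n=S_0$ whose inner members have the form $M_\beta$, such that every \emph{cell} $C_s=M_{s+1}-M_s$ contains a non-leaf node. Marking one atom for each inner member makes the cells and their order definable.

The \emph{span} of a node is the smallest interval of cells containing it. Let $T'$ be the following contraction. Keep the root. Below a kept $X$, keep the first nodes $Y$ such that the span of $Y$ has at least two cells and, extended by two further cells on each side, exists and lies in $X$.

\begin{claim}
The scaffold $T'$ is good.
\end{claim}
\begin{claimproof}
By Corollary~\ref{cor:paths}(b) and composition, it suffices to partition each block into paths of $T$ so that each branch meets boundedly many of them.

First, a node inside a cell $C_s$ has no four incomparable descendants $Z_1,\dots,Z_4$ of height at least $4$. Suppose otherwise, and let $Z_i^1,\dots,Z_i^4$ descend from $Z_i$. The atoms defining $M_s$ and $M_{s+1}$ each meet at most one set $S[Z_i^1]$, so we may assume they avoid those for $i=1,2$. Apply (F4) to $Z_1^2$. By (F1) and (F2), one of the two resulting sets contains one of $Z_1^3,Z_2^3$ and avoids the other. By (F3) it lies between $M_s$ and $M_{s+1}$, so it lengthens the chain, a contradiction. Thus the subtree of a node inside a cell consists of three paths and subtrees of bounded height.

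Next, let $X$ be kept and let $X'$ be a child of $X$ in $T$. List in order the inner members of the chain whose atoms meet $S[X']$. By (F2), all cells between the first and the last lie in $X$. Let $Y$ be a proper descendant of $X'$ that lies in the block and meets two cells. By (F1), all members splitting $Y$ are listed. As $Y$ is not kept, one of them is among the first three or last three. By (F1) again, $Y$ is at bounded distance from the path leading to one of these six atoms. This gives the required partition.
\end{claimproof}

If $T'$ has one node, we are done. From now on, depths and ancestors refer to $T'$. Put $D_s=C_s\cup C_{s+1}$ and $K_s=\hull(D_s)$. We identify an interval of indices with the union of its sets $D_s$. Let $X_s$ be the deepest node containing $D_s$, and let $h(s)$ be its depth. By construction:
\begin{equation}\label{eq:span}
\text{if $D_s$ meets the span of a non-root $Y$, then $D_{s-1},D_s,D_{s+1}$ exist and lie in $\up Y1$.}
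\end{equation}
So the rows of $D_s$ have depth at most $h(s)+1$. We need three more facts.
\begin{enumerate}[label=(K\arabic*)]
\item $K_s$ contains a vertex of each color of depth at most $h(s)+1$. Indeed, $C_s$ contains a non-leaf node of $T$. No node of $T'$ lies below it, and the hull of its child is positioned in its subtree of $T$.
\item The hull of an interval is the union of its sets $K_s$. Indeed, consecutive sets $K_s$ overlap in every color. So a vertex that distinguishes two equally colored vertices of their union does so within one $K_s$, and we can induct on the layers.
\item If $K_s$ meets $S[Y]$, where $Y$ has depth at least $h(s)+r+3$, then it contains a whole $\kappa$-class of $S[Y]$. Indeed, $Q$-neighbors are not this deep. Take the least $i$ such that layer $i$ of the hull meets $S[\up Y{(r-i)}]$. Then $i>0$, and (S3) shows that layer $i-1$ does not distinguish equally colored vertices there.
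\end{enumerate}

Call $s,s'$ \emph{related} if $K_s$ and $K_{s'}$ meet a common atom. Say that $s$ \emph{dominates} $s'$ if $K_s$ contains all vertices of some color in $K_{s'}$. Let $I_s$ be the smallest interval containing all $s'$ related to $s$ such that $s$ dominates $s'$ or $s'$ does not dominate $s$. These intervals are definable, and $s\in I_s$. If $s,s'$ are related, then $s'\in I_s$ or $s\in I_{s'}$.

\begin{claim}\label{cl:arcs}
For some bounded $c$, the interval $I_s$ lies in $\up{X_s}c$ and splits no node of depth $h(s)+c$.
\end{claim}
\begin{claimproof}
Suppose $s,s'$ are related and $h(s')\ge h(s)+2r+4$. By Lemma~\ref{lem:local}, $K_s$ meets $S[Y]$ for $Y=\up{X_{s'}}{(r+1)}$. By \eqref{eq:span}, this set contains $K_{s'-1}$, $K_{s'}$, and $K_{s'+1}$. So by (K3), $s$ dominates these three indices. By (K1), $s'$ does not dominate $s$.

Applying this in both directions, every index $s'$ in the definition of $I_s$ has $h(s')>h(s)-2r-4$, and the two extreme ones have $h(s')<h(s)+2r+4$. The first bound and relatedness put all these sets $D_{s'}$ in an ancestor of $X_s$ at bounded distance. If $I_s$ splits a node, one of its extreme sets $D_{s'}$ meets the span of that node. Both assertions now follow from \eqref{eq:span}.
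\end{claimproof}

Fix this $c$. Call a node \emph{covered} if, for some $s$, it has depth $h(s)+c$ and meets $I_s$. Such a node $Y$ satisfies $Y\subseteq I_s\subseteq\up Y{2c}$. Let $T''$ be the contraction of $T'$ consisting of the root, the covered nodes, and their descendants within $3e+2$ levels. It need not be good. The intervals $I_s$ and $S_0$ form a ball cover for it. Let $g(s)$ be the depth in $T''$ of its deepest node containing $D_s$. By \eqref{eq:span}, consecutive values of $g$ differ by at most $1$.

\begin{claim}
The maximal intervals on which $g\ge j$, for $j=0,1,\dots$, form a tower for $T''$.
\end{claim}
\begin{claimproof}
All requirements but definability follow from \eqref{eq:span}. For definability, it suffices to find from $s$ the nearest index $s'$ on either side with $g(s')=g(s)-1$.

Lemma~\ref{lem:balls} gives a coarser tower with spacing $\lambda$. Store $g$ modulo $5\lambda$ on the cells. For the correct $s'$, the sets $D_s$ and $D_{s'}$ lie in one node of depth $g(s')$. So at most one set of the coarser tower contains $D_{s'}$ but not $D_s$. Any nearer index with the same residue has depth at least $g(s)+5\lambda-1$, so at least two such sets exist for it. This identifies $s'$.
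\end{claimproof}

Apply Lemma~\ref{lem:windows} to $T''$. It remains to answer the queries of each window $(A,J)$, using colors on its atoms and any relations definable in $\tau$.

Divide the indices of $A$ into \emph{units}: the intervals of level $J+1$ and the remaining single indices. From left to right, group the units into maximal \emph{segments} such that all units of a segment meet a common $I_s$ with $s\in A$. By maximality, each such $I_s$ meets at most two segments. A unit belongs to boundedly many windows, so the segments can be marked and numbered modulo $3$. Assign each row of the window to the first segment containing it.

The \emph{shadow} of an atom of the window is the set of $s\in A$ such that $K_s$ meets it. For an old atom, the indices of the shadow are pairwise related, so they lie in two consecutive segments. For a merged atom, (W2) and (K2) show that they are all related to indices of one unit, so they lie in three consecutive segments.

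For each segment, restrict the window to its assigned rows and to the hull of the segment, computed in $\tau$. This restriction is solvable. Indeed, by (W1), all but boundedly many of its rows lie in one $I_s$, hence in $\up{X_s}c$. Every node of depth $h(s)+c$ meeting these rows is covered. So its descendants $3e+2$ levels lower have depth at least $J+2$ in $T''$, and are closed in the window. The remaining subtree of the good scaffold $T'$ has bounded height. By (K2), each atom occurs in at most three consecutive restrictions, so their solutions combine.

This leaves the queries $(u,v)$ for which the shadow of $v$ avoids the segment of $u$. There are none in the local mode. In the complete mode, the shadow is empty or lies on one side of that segment, say on the right. For each initial sequence of segments, let $K$ be its set of assigned rows, and partition $K$ by the rows of $H$ over $S_r-\hull(K)$. By Lemma~\ref{lem:laminar}(b), the class of $u$ in $K$ is definable. By (K2), $v$ is outside the hull of the longest such $K$ preceding its shadow. So $v$ can store its entry for each class of that $K$. The left side is symmetric.
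\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
List the channels between $\kappa$-classes by increasing layer, and let $\Pp_i$ state that the first $i$ of them are quiet. The last of these properties is settled by Lemma~\ref{lem:quiet}. Suppose $\Pp_{i+1}$ is settled. Applying Corollary~\ref{cor:paths}(a), Lemma~\ref{lem:flat}, and Lemma~\ref{lem:cross} in turn to channel $i+1$ shows that $\Pp_i$ is settled. Hence so is the empty property $\Pp_0$.
\end{proof}

\end{document}
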